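\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\code}{code}

\title[Theories realized on every aperiodic relation]{Theories realized on every aperiodic countable Borel equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

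\begin{document}

\begin{abstract}
Chen and Kechris asked which theories have models that can be placed, in a Borel way, on the classes of every aperiodic countable Borel equivalence relation. We show that this property is $\Sigma^1_2$-complete, already for single first-order sentences in a fixed finite language. Thus it has no characterization of lower complexity than its definition. For single countable structures, where Marks showed that trivial definable closure is sufficient, we prove that there is no Borel criterion, even among homogeneous structures.
\end{abstract}

\maketitle

\section{Introduction}

Jackson, Kechris, and Louveau \cite{JKL} proposed sorting countable Borel equivalence relations (CBERs) by the structures that can be placed on their classes in a Borel way, and Chen and Kechris \cite{CK} developed the general theory. We say a theory {\em structures} a CBER if each class can be made into a model in this way. (Precise definitions are in Section 2.) For example, among the aperiodic CBERs, i.e.\ those with all classes infinite, $(\Z,\mathrm{succ})$ structures exactly the hyperfinite ones. Such conclusions can sometimes be read off from the model theory. By \cite{CK}, a theory structures only smooth relations exactly when some infinitary formula defines a finite nonempty set in each of its countable models.

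At the other extreme, some theories structure every aperiodic CBER. The marker lemma is a statement of this form, as is the existence of Borel perfect matchings of the classes. Chen and Kechris \cite{CK} asked which theories have this property, and in particular which single countable structures do. Using work of Ackerman, Freer, and Patel \cite{AFP}, Marks proved that trivial definable closure is sufficient (see \cite{CK}). This covers $(\Q,<)$ and the random graph, but perfect matchings show that it is not necessary. Banerjee and Chen \cite{BC} later translated the property into the existence of an $L_{\omega_1\omega}$-interpretation in a particular theory. Like the definition, their condition asks for a Borel object that works at every point.

We first treat single structures. For a homogeneous structure, having trivial definable closure is an amalgamation property of its finite substructures, and one might hope that some weaker property of this kind answers the question. We show that none does: the homogeneous structures that structure every aperiodic CBER do not form a Borel set (Corollary \ref{nonborel}).

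For theories we obtain the exact complexity. We give the property a name in order to state the result.

\begin{definition}
A sentence, theory, or countable structure is {\em universally realizable} if it structures every aperiodic CBER.
\end{definition}

\begin{theorem}\label{main}
There is a finite relational language $L$ such that the following hold.
\begin{enumerate}
\item The set of universally realizable first-order $L$-sentences is $\Sigma^1_2$-complete under many-one reductions.
\item The set of universally realizable first-order $L$-theories is $\bSigma^1_2$-complete under continuous reductions.
\end{enumerate}
In both reductions, the negative instances fail to structure one fixed aperiodic treeable CBER. On the other hand, all instances structure every aperiodic CBER on an invariant conull Borel set, for any Borel probability measure, and on an invariant comeager Borel set, for any compatible Polish topology.
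\end{theorem}

So the question of Chen and Kechris has a negative answer, in the sense that no $\Pi^1_2$ condition characterizes universal realizability. This excludes conditions about provability, about some or all countable models having a Borel property, and about every countable model having an expansion or extension with a Borel property. For single structures we do not determine the exact complexity, and our examples are not $\omega$-categorical.

The closest earlier completeness results are those of Adams and Kechris \cite{AK} for Borel reducibility of CBERs, and of Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} for Borel colorings. In both, the input is a Borel relation. From \cite{AK} we take the strategy of combining continuum many measure-theoretically distinct relations with a Borel uniformization problem. Here the relations are fixed and the input is a first-order sentence, so the sentence itself must recognize which relation it has been placed on.

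Section 3 proves the result on homogeneous structures. Section 4 shows that an invariant measure lets a first-order sentence refer to the standard integers and to a real that determines the cost of a treeable relation. Section 5 combines these to prove Theorem \ref{main}.

\section{Preliminaries}

A {\em CBER} is a Borel equivalence relation $E$ with countable classes on a standard Borel space $X$. It is {\em hyperfinite} if it is an increasing union of a sequence of CBERs with finite classes. A {\em treeing} of $E$ is an acyclic Borel graph whose components are the $E$-classes, and $E$ is {\em treeable} if it has one. A Borel probability measure is {\em $E$-invariant} if it is preserved by every Borel partial injection with graph contained in $E$. For such a measure the saturation of a null set is null. If $E$ is also aperiodic, then a Borel set meeting every class in a finite set is null. See \cite{KM} for background.

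\begin{definition}
Let $L$ be a countable relational language. An {\em $L$-structuring} of $E$ assigns to each $n$-ary symbol a Borel set of $n$-tuples of pairwise $E$-equivalent points. This makes each class an $L$-structure. A theory $T$ {\em structures} $E$ if, for some structuring, every class is a model of $T$. A countable structure $M$ {\em structures} $E$ if, for some structuring, every class is isomorphic to $M$.
\end{definition}

Suppose $M$ and $N$ have the same countable universe and $\Aut(N)\subseteq\Aut(M)$. Then the relations of $M$ are $L_{\omega_1\omega}$-definable in $N$, so $M$ structures every CBER that $N$ does. A countable relational structure is {\em homogeneous} if every isomorphism between finite substructures extends to an automorphism.

\begin{fact}[\cite{DJK,JKL,KM}]\label{cber}
Let $E$ be an aperiodic CBER.
\begin{enumerate}
\item $E$ has a Borel subequivalence relation with all classes of size two.
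\item $E$ has an aperiodic hyperfinite subequivalence relation.
\item If $E$ is hyperfinite, then it is the orbit relation of a Borel automorphism.
\end{enumerate}
\end{fact}

\begin{fact}[Gaboriau \cite{Gab}]\label{cost}
If $\mu$ is an $E$-invariant probability measure, then all treeings of $E$ have the same average degree with respect to $\mu$.
\end{fact}

A {\em real} is an element of $2^\N$, identified with a subset of $\N$. A theory is any set of sentences, and is regarded as a real by G\"odel numbering. We write $x'$ for the Turing jump of $x$. The classes $\Sigma^1_n$ and $\Delta^1_1$ are lightface. We use the basic theory of these classes and of Borel codes from \cite{Mos}, together with the following.

\begin{fact}\label{rec}
\leavevmode
\begin{enumerate}
\item (Kleene; see \cite{Mos}.) The relation $v\notin\Delta^1_1(x)$ is $\Sigma^1_1$ in $(v,x)$.
\item (Enderton and Putnam \cite{EP}, relativized.) If $x\le_T x_n$ and $x_{n+1}'\le_T x_n$ for all $n$, then every real in $\Delta^1_1(x)$ is recursive in $x_0$.
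\end{enumerate}
\end{fact}

A Borel map between the spaces of two CBERs is {\em class-bijective} if it sends each class bijectively onto a class. Structurings pull back along such maps. Let $\Lambda$ be the free group of countably infinite rank, identified with $\N$ so that its operations are recursive. It acts on $K=2^{\Lambda\times\N}$ by $(\lambda z)(\gamma,n)=z(\lambda^{-1}\gamma,n)$. Let $D$ be the orbit relation. Given an action of $\Lambda$ on a set, and subsets $U_n$ of that set, define $z_x\in K$ by
\begin{equation}\label{name}
z_x(\gamma,n)=1\iff \gamma^{-1}x\in U_n .
\end{equation}
The map $x\mapsto z_x$ is equivariant, and it is injective if the $U_n$ separate points. By the Feldman--Moore theorem, every CBER is the orbit relation of a Borel action of $\Lambda$. So every CBER has a class-bijective map into $D$.

\begin{lemma}\label{levels}
Let $E$ be an aperiodic CBER on $X$. There is a Borel partition $(X_n:n\in\N)$ of $X$ such that each $X_n$ meets every class in an infinite set, and for each $n$ there are two Borel injections $X_{n+1}\to X_n$ with disjoint ranges and with graphs contained in $E$.
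\end{lemma}

\begin{proof}
Let $B_0=X$. Given $B_n$ meeting every class in an infinite set, split it into pairs by Fact \ref{cber}(1). Let $B_{n+1}$ be a Borel set containing one point of each pair, and let $X_n=B_n\setminus B_{n+1}$. The pairs give a bijection $j_n:B_{n+1}\to X_n$. Take the injections $j_n|X_{n+1}$ and $j_n\circ j_{n+1}^{-1}$. Finally, add the points of $\bigcap_n B_n$ to $X_0$.
\end{proof}

\section{Coding ill-founded trees in homogeneous structures}

Our examples are assembled from the following structures.

\begin{itemize}
\item $\LL$ has universe $\N\times\Z$, a unary predicate for each line $\{j\}\times\Z$, and the successor relation on each line. $\LL^*$ is the disjoint union of countably infinitely many copies of $\LL$, with the equivalence relation whose classes are the copies.
\item $S$ is the countable graph-theoretic tree, with vertices colored by $\N$, in which each vertex has no neighbor of its own color and infinitely many of every other color.
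\item $V$ is the set of nonempty finite sequences of vertices of $S$. It carries the initial segment order, a predicate for each value of the color sequence $\col(p)\in\N^{<\N}$, and the forest in which $p^\frown v$ is adjacent to $p^\frown v'$ whenever $v$ is adjacent to $v'$ in $S$. Here $p$ may be empty.
\end{itemize}

Let $G$ be the group of all permutations of $V\times\Z$ of the form
$$(p,m)\mapsto(\theta(p),m+k_p),\qquad \theta\in\Aut(V),\quad (k_p)\in\Z^V.$$
Make $V\times\Z$ a structure by naming each $G$-orbit of finite tuples. For a tree $\tau$ of finite sequences of {\em positive} integers, let
$$V_\tau=\{p\in V:\col(p)\notin\tau\},$$
and let $M_\tau$ be the substructure on $V_\tau\times\Z$. This set is infinite and $G$-invariant. Every finite partial isomorphism of $M_\tau$ extends to an element of $G$, so $M_\tau$ is homogeneous.

We need one lemma for building structurings and one for obstructing them.

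\begin{lemma}\label{lines}
$\LL$ structures every aperiodic hyperfinite CBER, and $\LL^*$ is universally realizable.
\end{lemma}

\begin{proof}
Let $E$ be aperiodic and take $(X_n)$ from Lemma \ref{levels}. If $E$ is hyperfinite then so is each $E|X_n$. Use $X_n$ as the $n$th predicate, and use Fact \ref{cber}(3) to obtain the successor relation on it.

In general, choose an aperiodic hyperfinite subequivalence relation of each $E|X_n$, and let $F$ be their union. Then $F$ is aperiodic and hyperfinite, and each $E$-class contains infinitely many $F$-classes. Placing $\LL$ on the $F$-classes and naming $F$ gives a copy of $\LL^*$ on each $E$-class.
\end{proof}

The second lemma is a form of a theorem of Adams and Spatzier \cite{AS}. We include a proof of the version we need.

\begin{lemma}\label{fixed}
Let a countable group $\Gamma$ with property (T) act ergodically on a standard probability space $(X,\mu)$, preserving $\mu$. Let $\Phi$ be a countable forest and let $\kappa:\Gamma\times X\to\Aut(\Phi)$ be a Borel cocycle. Suppose $v:X\to\Phi$ is Borel and that, almost everywhere, $v(\gamma x)$ and $\kappa(\gamma,x)v(x)$ lie in the same component. Then there is a Borel choice of a vertex or edge $C(x)$ in the component of $v(x)$ such that $C(\gamma x)=\kappa(\gamma,x)C(x)$ almost everywhere.
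\end{lemma}

\begin{proof}
For $0<r<1$, the kernel $r^{d(u,u')}$ on $\Phi$, taken to be $0$ between components, is positive definite (see \cite{BHV}). So there is a Hilbert space $\HH_r$ spanned by unit vectors $\delta_u$, for $u\in\Phi$, with these inner products, and $\Aut(\Phi)$ acts on it unitarily. Let $\Gamma$ act on $L^2(X;\HH_r)$ by $(\gamma\xi)(\gamma x)=\kappa(\gamma,x)\xi(x)$. For $\xi(x)=\delta_{v(x)}$ we have
$$\langle\gamma\xi,\xi\rangle=\int r^{d(\kappa(\gamma,x)v(x),\,v(\gamma x))}\,d\mu(x),$$
which tends to $1$ as $r\to1$. By property (T), for some $r$ the closed span of $\Gamma\xi$ contains a nonzero invariant vector $\eta$. By ergodicity, $\eta(x)\neq0$ almost everywhere.

Almost every $\eta(x)$ is a limit of finite combinations of vectors $\delta_u$ with $u$ in the component of $v(x)$. So the nonzero bounded function $u\mapsto|\langle\eta(x),\delta_u\rangle|$ vanishes off this component, and it tends to $0$ as $d(u,v(x))\to\infty$. The vertices where it exceeds half its supremum thus form a nonempty bounded set, which depends equivariantly on $x$. Let $C(x)$ be the center of this set.
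\end{proof}

\begin{theorem}\label{homog}
Let $\tau$ be a tree of finite sequences of positive integers.
\begin{enumerate}
\item $M_\tau$ structures every aperiodic hyperfinite CBER.
\item If $\tau$ has an infinite branch, then $M_\tau$ is universally realizable.
\item If $\tau$ is well-founded, then $M_\tau$ does not structure the orbit relation of any free ergodic probability measure preserving action of a countably infinite group with property (T).
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Identifying $V_\tau$ with $\N$ gives $\Aut(\LL)\subseteq\Aut(M_\tau)$. Apply Lemma \ref{lines}.

(2) Choose vertices $v_0,v_1,\dots$ of $S$ whose colors form a branch of $\tau$, and let $p_n=(v_0,\dots,v_{n-1})$. No $p_n$ lies in $V_\tau$.

Root each component of $S\setminus\{v_n\}$ at its neighbor of $v_n$. Its isomorphism type is determined by the color of the root, and every type that occurs does so infinitely often. Hence we may identify $S\setminus\{v_n\}$ with a product $J_n\times\N$ so that each permutation $\pi$ of $\N$ induces an automorphism $\pi_n$ of $S$ fixing $v_n$.

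Every element of $V$ other than the $p_n$ is uniquely of the form $p_n{}^\frown v^\frown q$, with $v\neq v_n$ and $q$ a possibly empty sequence. Sending it to $p_n{}^\frown\pi_n(v)^\frown q$, and fixing each $p_n$, is an automorphism of $V$. This identifies $V_\tau$ with $J\times\N$, for a countably infinite set $J$, so that every permutation of the second coordinate is induced by an automorphism of $V$.

Now regard $J\times\N\times\Z$ as the universe of $\LL^*$, with the copies of $\LL$ indexed by $\N$. An automorphism of $\LL^*$ permutes the copies and translates the lines, so it is induced by an element of $G$. Thus $\Aut(\LL^*)\subseteq\Aut(M_\tau)$, and Lemma \ref{lines} applies.

(3) We first check that $\Aut(M_\tau)$ acts on $V$. For each $p\in V$ there is a finite $F_p\subseteq M_\tau$ whose pointwise stabilizer in $G$ fixes $p$. If the last color of $p$ is $0$, take $F_p=\{(p,0)\}$. Otherwise $p$ is the unique common neighbor of two sequences $q,q'$ with last color $0$, and we take $F_p=\{(q,0),(q',0)\}$. For $h\in\Aut(M_\tau)$, put $hp=gp$, where $g\in G$ agrees with $h$ on $F_p$. This does not depend on $g$. Since $h$ agrees on each finite set with an element of $G$, we obtain a continuous homomorphism $\Aut(M_\tau)\to\Aut(V)$. The projection $M_\tau\to V$ is equivariant.

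Suppose $M_\tau$ structures the orbit relation $E$ of such an action of $\Gamma$ on $(X,\mu)$. By homogeneity, a back-and-forth construction that always takes the least available index gives isomorphisms $h_x:M_\tau\to[x]_E$ depending in a Borel way on $x$. Then $\kappa(\gamma,x)=h_{\gamma x}^{-1}h_x$ is a Borel cocycle into $\Aut(M_\tau)$.

We construct Borel maps $x\mapsto p_n(x)$ such that $p_n(x)$ has length $n$, is an initial segment of $p_{n+1}(x)$, and satisfies $p_n(\gamma x)=\kappa(\gamma,x)p_n(x)$ almost everywhere. Let $p_0(x)$ be empty. Given $p_n$, fix $o\in S$ and apply Lemma \ref{fixed} to the forest $V$ and the map $x\mapsto p_n(x)^\frown o$. If it returns a vertex, let this be $p_{n+1}(x)$. If it returns an edge, take the endpoint whose last color is smaller.

By ergodicity, each $\col(p_n(x))$ is almost everywhere constant. As $\tau$ is well-founded, there is $n\ge1$ with $p_n(x)\in V_\tau$ almost everywhere. Apply Lemma \ref{fixed} once more, to the forest of lines in $M_\tau$ and the map $x\mapsto(p_n(x),0)$. We obtain sets $C(x)$ of size one or two with $h_{\gamma x}(C(\gamma x))=h_x(C(x))$ almost everywhere. This is a Borel choice of a finite nonempty subset of almost every class, which is impossible since $E$ is aperiodic and $\mu$ is invariant.
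\end{proof}

\begin{corollary}\label{nonborel}
In some countable relational language, the set of universally realizable homogeneous structures with universe $\N$ is $\bSigma^1_1$-hard. In particular, it is not Borel.
\end{corollary}

\begin{proof}
Fix an enumeration of $V\times\Z$, and copy $M_\tau$ onto $\N$ by listing its elements in order. The resulting map is continuous in $\tau$. Actions as in Theorem \ref{homog}(3) exist, e.g.\ the free part of a Bernoulli shift of $\mathrm{SL}_3(\Z)$. So $M_\tau$ is universally realizable if and only if $\tau$ is ill-founded.
\end{proof}

\section{Numbers and reals definable almost everywhere}

By compactness, a first-order sentence cannot force an interpreted model of arithmetic to be standard. We begin by showing that it can do so on almost every class.

\begin{definition}
An {\em $\omega$-sentence} is a first-order sentence in a finite relational language with a sort of points and a sort of numbers, the latter carrying the relations of arithmetic. An {\em $\omega$-structuring} of $E$ makes each class the point sort of such a structure, whose number sort is the standard $\N$. Symbols with $k\ge1$ point places and $l$ number places are interpreted by Borel subsets of $X^k\times\N^l$. Symbols with no point places are interpreted by $E$-invariant Borel maps from $X$ to the power set of $\N^l$.
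\end{definition}

Given an $\omega$-sentence $\psi$, we define a one-sorted sentence $\psi^*$. Its language has the symbols of $\psi$, with all places now ranging over points, and new binary symbols $\approx,I_0,I_1$. It asserts the following.
\begin{itemize}
\item $\approx$ is an equivalence relation, respected by each symbol in each of its number places. We call the $\approx$-class of a point its {\em level}.
\item Taking the levels as numbers gives a model of $\psi$ and of $\mathrm{PA}^-$, the finitely axiomatized theory of nonnegative parts of discretely ordered rings.
\item $I_0$ and $I_1$ are graphs of injections with disjoint ranges. Each is defined on all points of nonzero level and lowers the level by one.
\end{itemize}
A model of $\psi^*$ is {\em standard} if every level is the value of a numeral.

\begin{lemma}\label{omega}
Let $E$ be an aperiodic CBER on $X$.
\begin{enumerate}
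\item Every $\omega$-structuring of $E$ by models of $\psi$ is induced by a structuring of $E$ by standard models of $\psi^*$.
\item In any structuring of $E$ by models of $\psi^*$, the union of the standard classes is Borel and is conull for every $E$-invariant probability measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the sets $X_n$ from Lemma \ref{levels} as the levels, and the injections from that lemma as $I_0$ and $I_1$.

(2) The set $B$ of points whose level is not the value of a numeral is Borel. The two injections map $B$ into $B$ and have disjoint ranges. So an invariant probability measure $\mu$ satisfies $2\mu(B)\le\mu(B)$. Hence $B$ is null, and so is its saturation.
\end{proof}

Next we recover an ergodic measure arithmetically from almost any of its orbits. Fix recursive enumerations $(O_i)$ of the clopen subsets of $K$ and $(q_j)$ of the rationals. For a probability measure $\nu$ on $K$, let
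$$\code(\nu)=\{\langle i,j\rangle:\nu(O_i)>q_j\}.$$

\begin{lemma}\label{ergodic}
There is a $\Lambda$-invariant map $e:K\to2^\N$ such that the relation $n\in e(z)$ is arithmetical and, for every ergodic $\Lambda$-invariant probability measure $\nu$, we have $e(z)=\code(\nu)$ for $\nu$-almost every $z$.
\end{lemma}

\begin{proof}
Recall that $\Lambda$ is identified with $\N$. For bounded Borel $\phi$ on $K$, put $Q\phi(z)=\sum_\lambda2^{-\lambda-1}\phi(\lambda z)$. Let
$$e_0(z)=\Big\{\langle i,j\rangle:\limsup_n\frac1n\sum_{k<n}Q^k1_{O_i}(z)>q_j\Big\}.$$
The numbers $Q^k1_{O_i}(z)$ are uniformly computable from $z$, so $e_0$ is arithmetical. Let $e(z)=e_0(z)$ if $e_0$ is constant on the orbit of $z$, and let $e(z)=\emptyset$ otherwise.

If $\nu$ is invariant, then $Q$ is a positive contraction of $L^1(\nu)$ and $L^\infty(\nu)$. By the Hopf--Dunford--Schwartz ergodic theorem (see \cite{Kre}), the averages above converge almost everywhere to a bounded $Q$-fixed function with integral $\nu(O_i)$. On $L^2(\nu)$, the operator $Q$ is a convex combination of all the translations, with positive weights. So a $Q$-fixed function is $\Lambda$-invariant, by strict convexity. If $\nu$ is ergodic, the limit is therefore the constant $\nu(O_i)$. Thus $e_0=\code(\nu)$ on an invariant conull set.
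\end{proof}

We now define the relations to be recognized. Let $\F_2=\langle\alpha,\beta\rangle$ act by shifts on $2^{\F_2\times\N}$, with the fair coin measure $\mu$. Let $Y$ be the free part, which is conull and arithmetical. For $y\in Y$ and $t\in2^\N$, put
$$r(y)=\sum_n y(1,n)2^{-n-1},\qquad c(t)=\sum_n t(n)3^{-n-1}.$$
Then $r$ is uniformly distributed on $[0,1]$, and $c$ is injective. Let $\GG_t$ be the graph on $Y$ with the edges $\{y,\alpha y\}$ for all $y$, and $\{y,\beta y\}$ for those $y$ with $r(y)<c(t)$. It is acyclic and has average degree $2+2c(t)$. Its connectedness relation $E_t$ is aperiodic and preserves $\mu$. It is ergodic because $\alpha$ is.

\begin{definition}
A measure $\nu$ on $K$ is a {\em $t$-factor} if $\nu=f_*\mu$, where $f$ is a class-bijective map into $D$ from the restriction of $E_t$ to an invariant conull Borel set.
\end{definition}

\begin{lemma}\label{unique}
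Every $t$-factor is $\Lambda$-invariant and ergodic. If $\nu$ is both a $t_0$-factor and a $t_1$-factor, then $t_0=t_1$.
\end{lemma}

\begin{proof}
Let $f$ witness that $\nu$ is a $t$-factor. Define $\lambda y$ to be the unique point of $[y]_{E_t}$ that $f$ sends to $\lambda f(y)$. This is a Borel action of $\Lambda$ on the domain of $f$, and its orbits are the $E_t$-classes. So it preserves $\mu$ and is ergodic. Since $f$ is equivariant, $\nu$ is invariant and ergodic. Note also that $y$ and $f(y)$ have the same stabilizer.

For the second statement, take witnesses $f_0,f_1$, with their actions of $\Lambda$. Let $(\mu^0_z)$ and $(\mu^1_z)$ be the disintegrations of $\mu$ along $f_0$ and $f_1$. The measure $\rho=\int\mu^0_z\times\mu^1_z\,d\nu(z)$ is concentrated on
$$\{(y_0,y_1):f_0(y_0)=f_1(y_1)\},$$
and both of its marginals are $\mu$. By uniqueness of disintegrations, it is invariant under the diagonal action. The two coordinates of a point of this set have the same stabilizer, so both projections are bijective on orbits. Pulling back $\GG_{t_0}$ and $\GG_{t_1}$ gives two treeings of the diagonal orbit relation. Their average degrees with respect to $\rho$ are $2+2c(t_0)$ and $2+2c(t_1)$. By Fact \ref{cost}, $t_0=t_1$.
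\end{proof}

The form of this that we need is effective.

\begin{lemma}\label{recover}
If $\nu$ is a $t$-factor, then $t\in\Delta^1_1(\code(\nu))$.
\end{lemma}

\begin{proof}
We show that the relation ``$x$ is the code of a $t$-factor'' is $\Sigma^1_1$ in $(x,t)$. By Lemma \ref{unique}, $\{t\}$ is then a $\Sigma^1_1(\code(\nu))$ singleton, which suffices.

Let $s\in\N^\N$ code a family of clopen sets $B_{k,m}\subseteq2^{\F_2\times\N}$, for $k\in\Lambda\times\N$ and $m\in\N$. Define $f_s:Y\to K$ by letting $f_s(y)(k)=1$ when $y\in B_{k,m}$ for infinitely many $m$. By the Borel--Cantelli lemma, any Borel map into $K$ agrees almost everywhere with some $f_s$, and hence agrees with it on an $E_t$-invariant conull set. Let $Y_{s,t}$ be the set of $y\in Y$ such that $f_s$ maps $[y]_{E_t}$ bijectively onto a $D$-class. This set is $E_t$-invariant and is arithmetical uniformly in $s,t$. Now $x$ is the code of a $t$-factor if and only if there is $s$ such that
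$$\mu(Y_{s,t})=1\quad\text{and}\quad\forall i,j\ \big(\langle i,j\rangle\in x\iff\mu(f_s^{-1}(O_i))>q_j\big).$$

Comparing the measure of a uniformly arithmetical set with a rational is arithmetical in the parameters. This follows by induction on the level of the set, passing to complements and using that the measure of an increasing union is the supremum of the measures. So the displayed condition is arithmetical.
\end{proof}

\section{Universal realizability is as complicated as its definition}

We now turn to Theorem \ref{main}, beginning with the upper bound.

\begin{lemma}\label{upper}
For a finite relational language $L$, the set of universally realizable first-order $L$-theories is $\Sigma^1_2$.
\end{lemma}

\begin{proof}
Since structurings pull back along class-bijective maps, $T$ is universally realizable if and only if it structures the restriction of $D$ to its infinite classes. This says that there are Borel codes for the relations such that, for every $z\in K$ with infinite orbit, the structure on the orbit satisfies $T$. Being a Borel code is $\Pi^1_1$. On valid codes, satisfaction in the orbit of $z$ is uniformly $\Delta^1_1$, since its quantifiers range over $\Lambda$. So the whole condition is $\Sigma^1_2$.
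\end{proof}

For hardness, we use the following version of the reduction of $\Sigma^1_2$ sets to Borel uniformization problems (cf.\ \cite{AK}). The proof is the usual argument with jump hierarchies.

\begin{lemma}\label{unif}
For every $\Sigma^1_2$ set $P\subseteq2^\N$ there is an arithmetical relation $R(a,x,w)$ on reals such that the following hold.
\begin{enumerate}
\item For all $a,x$ there is $w$ with $R(a,x,w)$.
\item If $a\in P$, then there is a Borel map $u$ with $R(a,x,u(x))$ for all $x$.
\item If $R(a,x,w)$ and $w\in\Delta^1_1(x)$, then $a\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose trees $\tau_{a,b}\subseteq\N^{<\N}$, uniformly recursive in reals $a,b$, such that $a\in P$ if and only if some $\tau_{a,b}$ is well-founded. By Fact \ref{rec}(1), choose an arithmetical $R_0$ such that $v\notin\Delta^1_1(x)$ if and only if $R_0(x,v,v_1)$ for some real $v_1$. Let $R(a,x,w)$ hold in either of the following cases.
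\begin{itemize}
\item[(a)] $w=v\oplus v_1$ and $R_0(x,v,v_1)$.
\item[(b)] $w$ codes a real $b$ and reals $(H_s:s\in\N^{<\N})$, where $H_s=\emptyset$ for $s\notin\tau_{a,b}$, and
$$H_s=\Big(x\oplus\bigoplus_k H_{s^\frown k}\Big)'\quad\text{for }s\in\tau_{a,b}.$$
\end{itemize}

Case (a) gives (1). For (2), fix $b$ with $\tau_{a,b}$ well-founded. By induction on rank, the equations in (b) have a unique solution, and each $H_s$ is a Borel function of $x$.

For (3), case (a) is impossible, so (b) holds. Suppose $\tau_{a,b}$ has an infinite branch $g$. The reals $x_n=H_{g|n}$ satisfy the hypothesis of Fact \ref{rec}(2). Since $w'\in\Delta^1_1(x)$, we get $w'\le_T x_0\le_T w$, which is absurd. So $\tau_{a,b}$ is well-founded and $a\in P$.
\end{proof}

Fix $P$ and $R$ as in Lemma \ref{unif}. Consider the two-sorted language with arithmetic, a symbol for the graph of an action of $\Lambda$ on the points, a symbol $U$ for a sequence $(U_n)$ of sets of points, and symbols $A,W$ for sets of numbers. Let $\psi_P$ be the $\omega$-sentence asserting that
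\begin{itemize}
\item the action symbol defines a transitive action of $\Lambda$;
\item the sets $U_n$ separate points; and
\item $R(A,e(z_x),W)$ holds for every point $x$, where $z_x$ is given by \eqref{name}.
\end{itemize}
The last clause is first-order because $R$ and $e$ are arithmetical. Let $L$ be the language of $\psi_P^*$, which does not depend on $P$. For a real $a$, let $T_a$ consist of $\psi_P^*$ and, for each $n$, the sentence saying that $A$ holds of level $n$ if $n\in a$, or that it fails there if $n\notin a$.

\begin{proposition}\label{positive}
If $a\in P$, then every aperiodic CBER has a structuring by standard models of $T_a$. For arbitrary $a$, there is such a structuring on an invariant conull Borel set for any given Borel probability measure, and on an invariant comeager Borel set for any given compatible Polish topology.
\end{proposition}

\begin{proof}
Let $E$ be aperiodic. Choose a Borel action of $\Lambda$ generating $E$ and Borel sets $U_n$ separating points. If $a\in P$, take $u$ from Lemma \ref{unif}(2). On the class of $x$, put $A=a$ and $W=u(e(z_x))$. This is well defined because $e$ is invariant. We obtain an $\omega$-structuring by models of $\psi_P$, and Lemma \ref{omega}(1) applies.

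For arbitrary $a$, Lemma \ref{unif}(1) and the Jankov--von Neumann theorem \cite[18.1]{Kec} give a map $u$ with $R(a,v,u(v))$ for all reals $v$, which is measurable for the $\sigma$-algebra generated by the analytic sets. Then $x\mapsto u(e(z_x))$ is universally measurable and Baire measurable. So it is Borel on a conull, respectively comeager, Borel set. Being invariant, it is also Borel on the saturation of that set. Proceed there as before.
\end{proof}

For the converse, let $E^*$ be the disjoint union of the relations $E_t$. That is, $E^*$ lives on $2^\N\times Y$, and it relates $(t,y)$ to $(t,y_1)$ when $y\mathrel{E_t}y_1$. It is aperiodic and treeable.

\begin{proposition}\label{negative}
If $T_a$ structures $E^*$, then $a\in P$.
\end{proposition}

\begin{proof}
Fix a structuring, and let $X'$ be the union of its standard classes. For every $t$, the copy of $\mu$ on $\{t\}\times Y$ is $E^*$-invariant. So by Lemma \ref{omega}(2), every section $X'_t$ is $\mu$-conull.

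On $X'$ we have an $\omega$-structuring by models of $\psi_P$ in which $A=a$. Formula \eqref{name} gives a Borel map $f:X'\to K$. It is class-bijective, since on each class the action is transitive and the $U_n$ separate points. The symbol $W$ gives an invariant Borel map on $X'$, and
\begin{equation}\label{holds}
R\big(a,e(f(t,y)),W(t,y)\big)\qquad\text{for all }(t,y)\in X'.
\end{equation}

Since $E_t$ is ergodic, $W(t,\cdot)$ is almost everywhere equal to a constant $u(t)$. The map $u$ is Borel, as $n\in u(t)$ if and only if $\{y\in X'_t:n\in W(t,y)\}$ has measure one. Choose a real $t$ relative to which the graph of $u$ is $\Delta^1_1$. For this $t$, we have $u(t)\in\Delta^1_1(t)$.

Let $\nu$ be the image of $\mu$ under $f(t,\cdot)$, and let $x=\code(\nu)$. Then $\nu$ is a $t$-factor. By Lemmas \ref{ergodic} and \ref{unique}, $e(f(t,y))=x$ for almost every $y$. So \eqref{holds} gives $R(a,x,u(t))$. By Lemma \ref{recover}, $t\in\Delta^1_1(x)$, and therefore $u(t)\in\Delta^1_1(x)$. Lemma \ref{unif}(3) now gives $a\in P$.
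\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both upper bounds follow from Lemma \ref{upper}.

(1) Given a $\Sigma^1_2$ set $B\subseteq\N$, let $P=\{\{n\}:n\in B\}$. Let $\sigma_n$ be the conjunction of $\psi_P^*$ with the sentence saying that $A$ holds of level $n$ and of no other level. The map $n\mapsto\sigma_n$ is recursive. The sentence $\sigma_n$ implies $T_{\{n\}}$, and it holds in all standard models of $T_{\{n\}}$. By Propositions \ref{positive} and \ref{negative}, $\sigma_n$ is universally realizable if $n\in B$, and it does not structure $E^*$ if $n\notin B$.

(2) Every $\bSigma^1_2$ subset of $2^\N$ has the form $\{a:a\oplus p\in P\}$, for a real $p$ and a $\Sigma^1_2$ set $P$. By the same two propositions, $a\mapsto T_{a\oplus p}$ is a continuous reduction whose negative instances do not structure $E^*$.

In both cases, the statements about measure and category follow from Proposition \ref{positive}.
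\end{proof}

\begin{remark}
Treeable cannot be replaced by hyperfinite in Theorem \ref{main}. By \cite{DJK}, nonsmooth aperiodic hyperfinite CBERs are classified up to Borel isomorphism by their number of ergodic invariant probability measures. Suppose $T$ structures the restriction $F$ of eventual equality on $2^\N$ to an invariant conull Borel set. Then $T$ structures the disjoint union $F^*$ of continuum many copies of $F$. For any aperiodic hyperfinite $E$, the disjoint union of $E$ and $F^*$ is isomorphic to $F^*$, so $T$ structures $E$. Thus structuring all aperiodic hyperfinite CBERs is equivalent to structuring a single relation almost everywhere. Coding Borel sets up to null sets as in Lemma \ref{recover} shows that this is an analytic condition on $T$.
\end{remark}

\end{document}
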